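\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Stable subharmonic mode locking at all rational velocities\\ in networks of oscillators with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every rational vector of average phase velocities is proved to be a stable mode-locked state, on an open set of dc and sinusoidal drives, in any connected network of damped phase oscillators with inertia. No smallness or genericity is assumed of the masses, couplings, damping, or frequency. At weak damping, any prescribed finite set of rational vectors is stable under one and the same drive. For almost every ac amplitude, all rational locking regions have nonempty interior. Uniform Josephson arrays fed by a single source are also shown to have stable giant steps at every fraction, on a set of drives independent of the array size. The proof continues the phases to complex values, where the network reduces to a kicked spanning tree and degeneracy is excluded by a transcendence theorem of Ax.
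\end{abstract}

\maketitle

A periodically forced oscillator may advance by a rational number of turns per cycle, and keep doing so when the force is slightly changed. In a Josephson junction this locking is seen as Shapiro steps~\cite{Shapiro}. Without capacitance, a junction with a sinusoidal current-phase relation has integer steps only~\cite{RSJ}. The capacitance, acting as inertia, brings in subharmonic steps, which are usually understood through circle maps~\cite{circle}. For a single phase without inertia but with two harmonics in the current-phase relation, all rational steps occur for a suitably chosen waveform~\cite{GR}, and they have been obtained perturbatively for a sinusoidal one~\cite{TF}. Much less is known about networks, where the average velocities form a vector and the steps become regions in the space of biases~\cite{BGKM}. Fractional steps have been measured in three-terminal junctions~\cite{multi} and treated approximately in special arrays~\cite{approx}. Choi and Thouless~\cite{CT} argued, through a mapping onto a tight-binding particle, that the locked velocities of a network with inertia are winding numbers, that they survive small detuning, and that several may coexist. Their argument does not establish that a given locked state exists and, as they point out, it leaves stability undecided. The rigorous theory of pendulum systems gives nondegenerate periodic solutions for a generic waveform~\cite{generic}, which says nothing about the sinusoidal one. The junction without inertia shows that the gap is real: its winding numbers are well defined, yet every fractional step has zero width.

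Here we prove that, with inertia, no rational velocity vector is missing in any connected network, and we establish stability and multistability as well. Locked states are first parametrized by their mean phases, so that a locking region is the image of a torus. The main task is to show that this map has a nonzero Jacobian. We do so in a complex limit that gives a network version of the semistandard map~\cite{GP}, to which Ax's theorem~\cite{Ax} applies. Stable states are then built by attaching one oscillator at a time. Finally, a degree modulo two, in the spirit of Borel and Haefliger~\cite{BH}, carries the nondegeneracy from large amplitudes to almost all amplitudes.

The network has sites $j=0,\dots,n$, with $n\ge1$, and obeys
\begin{multline}\label{eom}
\sum_k\big[M_{jk}(\ddot\phi_k+\gamma\dot\phi_k)+J_{jk}\sin(\phi_j-\phi_k-A_{jk})\big]\\
=I_{j,d}+I_{j,a}\cos\Omega t .
\end{multline}
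The real couplings $J_{jk}=J_{kj}$ may have either sign, and the bonds with $J_{jk}\ne0$ form a connected graph. The real constants $A_{jk}=-A_{kj}$ allow for a magnetic field; Ref.~\cite{CT} has $A_{jk}=0$. The symmetric matrix $M$ is either positive definite, as for mechanical rotors, or positive semidefinite with the constants as its kernel, as for junction capacitances. In the second case the dc and the ac currents each sum to zero.

Write the relative phases $x_j=\phi_j-\phi_0$ as $x=D\phi\in\R^n$, with $x_0=0$, and let $U(x)=-\sum_{j<k}J_{jk}\cos(x_j-x_k-A_{jk})$. With $M^+$ the pseudoinverse, $G=DM^+D^T$ is positive definite, and
\be\label{rel}
\ddot x+\gamma\dot x+G\nabla U(x)=G(f_d+f_a\cos\Omega t),
\ee
where $f=G^{-1}DM^+I$ is a linear and surjective function of $I$.

A \emph{locked state of velocity} $v\in\Q^n$ is a solution for which $x-v\Omega t$ has period $2\pi q/\Omega$, where $q$ is a positive integer with $qv\in\Z^n$. It is \emph{nondegenerate} if $1$ is not a Floquet multiplier, and \emph{stable} if all multipliers lie inside the unit circle. By the implicit function theorem, a nondegenerate state persists with the same $v$ under small changes of all parameters. A stable state also attracts nearby trajectories exponentially, so that they have exactly $\langle\dot x\rangle=v\Omega$.

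For arbitrary $M$, $J$, $A$ as above and arbitrary $\Omega>0$, we prove the following.

(A) \emph{Let $\gamma>0$ and let $S\subset\Q^n$ be finite. For all $I_a$ in a nonempty open set, each $v\in S$ is the velocity of a stable locked state on a nonempty open set of biases $I_d$.}

(B) \emph{Let $S\subset\Q^n$ be finite. There are $\gamma_0>0$ and a nonempty open set of drives $(I_d,I_a)$ such that, for each of these drives and each $\gamma\in(0,\gamma_0)$, stable locked states of all the velocities in $S$ coexist.}

(C) \emph{Let $\gamma\ge0$. For Lebesgue almost every $I_a$, every $v\in\Q^n$ is the velocity of a nondegenerate locked state on a nonempty open set of biases $I_d$.}

A fourth statement, on arrays with a single source, is derived at the end.

To set up the proofs, we number the sites so that each $j\ge1$ has a neighbor of smaller index, and choose units with $\Omega=1$. We fix a common denominator $q$ of the finitely many velocities under discussion, put $\tau=2\pi q$, and let $\langle\cdot\rangle$ denote the average over $[0,\tau]$. After a shift of time, the periodic response of the uncoupled system is $a\cos t$ with $a=Gf_a/\sqrt{1+\gamma^2}$. Setting $x=vt+a\cos t+u$ gives
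\be\label{u}
\ddot u+\gamma\dot u=G\,[\,c-\nabla U(vt+a\cos t+u)\,],
\ee
where $c=f_d-\gamma G^{-1}v$ is the detuning. We seek $\tau$-periodic solutions $u=\theta+y$ with $\theta$ constant and $\langle y\rangle=0$, treating $c$ as an unknown. Unless stated otherwise, $\gamma=0$ is allowed.

To each directed bond $(j,k)$ attach the vector $b\in\Z^n$ with $b\cdot x=x_j-x_k$, and the number $\kappa_b=J_{jk}e^{-iA_{jk}}/2i$. Then $\nabla U=\sum_b b\,\kappa_be^{ib\cdot x}$, and Eq.~(\ref{u}) becomes
\be\label{LS}
\ddot y+\gamma\dot y-Gc+G\sum_b b\,w_b\,e^{ib\cdot y}=0
\ee
with the weights
\be\label{w}
w_b(t)=\kappa_b\exp[\,ib\cdot(\theta+vt+a\cos t)\,].
\ee

Regard the $w_b$ for the moment as independent elements of the complex Sobolev space $H^{-1}$ of period $\tau$, and take $y$ in $H^1$. Since $H^1$ is a Banach algebra acting boundedly on $H^{-1}$, the left side of Eq.~(\ref{LS}) is holomorphic in $(y,c,w)$. At $w=0$ it is a linear isomorphism in $(y,c)$, whose inverse is expressed through the Green function
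\be\label{green}
\Gamma(t)=\frac1\tau\sum_{\omega\in q^{-1}\Z,\ \omega\ne0}\frac{e^{i\omega t}}{-\omega^2+i\gamma\omega}.
\ee
This function is continuous, with bounded derivative. By the implicit function theorem there is $\rho>0$ such that, for $\max_b\|w_b\|_{-1}<\rho$, Eq.~(\ref{LS}) has a unique small solution $(y,c)$. The solution is bounded and holomorphic in $w$, and the linearization in $(y,c)$ about it is invertible.

Large amplitudes make the weights small. Indeed van der Corput's lemma~\cite{Stein} gives
\be\label{vdc}
\sup_{0\le t\le\tau}\Big|\int_0^te^{id\cos t'}dt'\Big|=O(|d|^{-1/2}),
\ee
and integration by parts yields $\|e^{id\cos t}\|_{-1}=O(|d|^{-1/2})$. Put $a_0=0$ and
\[
\mathcal A_R=\{a\in\R^n:\ a_j-a_{j-1}>R,\ 1\le j\le n\}.
\]
For $R$ large, $a\in\mathcal A_R$, and real $\theta$, all weights have norm below $\rho/2$. We thus obtain a locked state at the detuning
\be\label{g}
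c=g_v(\theta,a).
\ee
The state is real by uniqueness, and $g_v$ is real analytic and $2\pi$-periodic in each $\theta_j$.

There are no other real solutions for these $(\theta,a)$. Any real periodic solution of Eq.~(\ref{u}) satisfies
\be\label{apriori}
c=\langle\nabla U\rangle,\qquad y=-G\,\Gamma*\nabla U ,
\ee
so that $c$, $y$, and $\dot y$ are bounded independently of $\theta$ and $a$. For $a\in\mathcal A_R$ the last term of Eq.~(\ref{LS}) is then $O(R^{-1/2})$ in $H^{-1}$, and $(y,c)$ is the small solution once $R$ is large enough.

The map $g_v$ is related to the monodromy matrix $P$ of the state as follows. Let $K(t)$ be the Hessian of $U$ along the state, and consider
\be\label{lin}
\ddot\xi+\gamma\dot\xi+GK(t)\xi=G\,\delta c .
\ee
Let $\Delta\in\R^{2n}$ be the increment of $(\xi,\dot\xi)$ over one period. The linear map $T:(\xi(0),\dot\xi(0),\delta c)\mapsto(\Delta,\langle\xi\rangle)$ is invertible, because the linearization of Eq.~(\ref{LS}) is. The map $T_1$ from the same data to $(\Delta,\delta c)$ has determinant $\det(P-1)=\det(1-P)$. Since $T_1T^{-1}$ is block triangular with diagonal blocks $1$ and $\partial_\theta g_v$,
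\be\label{det}
\det(1-P)=\det T\,\det\partial_\theta g_v ,
\ee
where $\det T$ is continuous and nowhere zero.

We now come to the central claim: \emph{for every $v\in\Q^n$ and $\gamma\ge0$,}
\be\label{key}
\det\partial_\theta g_v\not\equiv0\quad\text{on }\R^n\times\mathcal A_R .
\ee
As this domain is connected, the determinant is then nonzero on an open dense subset.

Suppose that the determinant vanishes identically. For fixed $a\in\mathcal A_R$, the conditions $\|w_b\|_{-1}<\rho$ are linear inequalities on $\mathrm{Im}\,\theta$. They define a convex tube containing $\R^n$ on which $g_v$ is holomorphic, so the determinant vanishes throughout the tube. We use this freedom to single out a spanning tree.

Let $p(j)<j$ be the neighbor of $j$ with the smallest index, and let $b_j$ be the vector of the bond $(j,p(j))$. The vectors $b_1,\dots,b_n$ form a basis. Put
\[
\eta_j=2^j-1,\qquad \alpha_j=\eta_j-\eta_{p(j)} .
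\]
Since $2^{j-1}\le\alpha_j<2^j$, the integers $\alpha_j$ increase strictly. For integers $s\to\infty$ and $\zeta\in\CC^n$, choose
\be\label{scale}
a_j-a_{p(j)}=2\pi s^{2\alpha_j}+\frac\pi4,\qquad \theta_j=\zeta_j-i\eta_j\ln s .
\ee
Then $a_j-a_k\sim2\pi s^{2\alpha_j}$ for $j>k$, and $a\in\mathcal A_R$ for large $s$. For a bond with $j>k$, Eq.~(\ref{vdc}) bounds the weight of $(j,k)$ by $O(s^{\eta_{p(j)}-\eta_k})$ and that of $(k,j)$ by $O(s^{\eta_k-\eta_j-\alpha_j})$. Hence all weights tend to zero except those of the $b_j$.

To find the latter, let $d\to+\infty$ with $d\equiv\pi/4$ modulo $2\pi$. By stationary phase~\cite{Stein}, each point $t\in\pi\Z$ contributes $\sqrt{2\pi/d}\,[1+o(1)]$ to the integral of $e^{id\cos t}$. The primitives of $\sqrt{d/2\pi}\,e^{id\cos t}$ therefore converge pointwise to a staircase. They are bounded by Eq.~(\ref{vdc}), so they also converge in $L^2$, and
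\[
\sqrt{d/2\pi}\;e^{id\cos t}\to\sum_l\delta(t-\pi l)\quad\text{in }H^{-1}.
\]
Consequently, locally uniformly in $\zeta$,
\be\label{kicks}
w_{b_j}\to z_j\sum_l\lambda_j^{\,l}\,\delta(t-\pi l),
\ee
where $z_j=\kappa_{b_j}e^{ib_j\cdot\zeta}$ and $\lambda_j=e^{i\pi b_j\cdot v}$.

We restrict $z$ to a small polydisc, so that the weights stay within the radius $\rho$. For the limiting weights put $Y_{jl}=ib_j\cdot y(\pi l)$. Equation~(\ref{LS}) then gives $c=\sum_jb_jF_j(z)$, with
\begin{align}
F_j&=\frac{z_j}{\tau}\sum_l\lambda_j^{\,l}e^{Y_{jl}},\label{F}\\
Y_{jl}&=-i\sum_{k,m}(b_j\cdot Gb_k)\,\Gamma(\pi l-\pi m)\,z_k\lambda_k^me^{Y_{km}},\label{Y}
\end{align}
where $l$ and $m$ run from $0$ to $2q-1$. Both $F$ and $Y$ are holomorphic on the polydisc and vanish at $z=0$. This is where inertia matters: the phases are continuous across an impulse, and the equations close algebraically in $z$, $Y$, and $e^Y$. Locally uniform convergence of holomorphic maps implies convergence of their Jacobians, and $\zeta\mapsto z$ is locally biholomorphic. Our supposition thus leads to
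\be\label{deg}
\det\partial_zF\equiv0 .
\ee

To refute Eq.~(\ref{deg}) we use Ax's theorem~\cite{Ax}: \emph{if $X_1,\dots,X_r$, $r\ge1$, are holomorphic germs in one variable, vanishing at the origin and linearly independent over $\Q$, then the field $\CC(X_1,\dots,X_r,e^{X_1},\dots,e^{X_r})$ has transcendence degree at least $r+1$ over $\CC$.} The theorem is applied twice.

First, no $F_j$ vanishes identically. Set $z_k=0$ for $k\ne j$ and drop the index $j$. If $\lambda=1$, then $F=z/\pi+O(z^2)$ and there is nothing more to show. Otherwise Eqs.~(\ref{Y}) and (\ref{green}) give
\begin{gather}
Y_l=\beta\lambda^lz+O(z^2),\label{first}\\
\beta=-\frac i\pi\,(b\cdot Gb)\sum_{\omega\in b\cdot v+2\Z}\frac1{-\omega^2+i\gamma\omega}.\nonumber
\end{gather}
Every term of the sum has real part $-1/(\omega^2+\gamma^2)$, so $\beta\ne0$.

Let $X_1,\dots,X_r$ be a $\Z$-basis of the additive group generated by the germs $Y_l(z)$; here $r\ge1$. Each $e^{Y_l}$ is a Laurent monomial in $e^{X_1},\dots,e^{X_r}$, and Eq.~(\ref{Y}) shows that $\CC(X,e^X)\subset\CC(z,e^X)$. By Ax's theorem, the $r+1$ generators of the latter field are algebraically independent. The distinct functions among the $e^{Y_l}$ are therefore linearly independent over $\CC$. If $F\equiv0$, the sum of $\lambda^l$ over those $l$ with $Y_l\equiv Y_0$ must then vanish. But by Eq.~(\ref{first}) each of these $l$ has $\lambda^l=1$, so the sum is positive. Hence $F_j\not\equiv0$.

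Second, choose a point of the polydisc where $\partial_zF$ has its maximal rank and all $F_j$ are nonzero. By Eq.~(\ref{deg}) and the constant rank theorem, a nonconstant holomorphic curve passes through this point along which $F$ is constant. On the curve Eq.~(\ref{F}) gives
\be\label{z}
z_j=\tau F_j\Big/\sum_l\lambda_j^{\,l}e^{Y_{jl}},
\ee
with a nonzero denominator. Thus $z_j\in\CC(e^Y)$, and Eq.~(\ref{Y}) gives $Y_{jl}\in\CC(e^Y)$. Now let $X_1,\dots,X_r$ be a $\Z$-basis of the group generated by the increments of the $Y_{jl}$ along the curve. Then $\CC(X,e^X)=\CC(e^X)$ has transcendence degree at most $r$, and Ax's theorem forces $r=0$. All $Y_{jl}$ are therefore constant on the curve, and by Eq.~(\ref{z}) so is $z$. This contradiction proves Eq.~(\ref{key}).

We turn to stability. For $\gamma>0$ call a state \emph{good} if it is stable. For $\gamma=0$ call it good if its multipliers are simple, nonreal, and of modulus one. We show that, \emph{for finite $S$ and every sufficiently large $R$, there are $a\in\mathcal A_R$ and phases $\theta_v$, $v\in S$, whose states are all good; for $\gamma=0$ they can be chosen with $g_v(\theta_v,a)$ independent of $v$.}

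The proof is by induction on $n$, for arbitrary positive definite $G$, the case $n=0$ being empty. We keep $\tau$ fixed and take $R$ large enough for all the subnetworks $\{0,\dots,k\}$. A prime denotes the first $n-1$ components of a vector, or an object belonging to the network with site $n$ deleted. That network is connected, and its matrix $G'$ is by definition the leading principal submatrix of $G$. Let $\bar a'$ and $\bar\theta'_v$ be supplied by the induction hypothesis, with detunings $\bar c'_v$.

If the weights of the bonds at site $n$ vanish, averaging Eq.~(\ref{LS}) gives $c_n=0$, and its first $n-1$ components become the equation of the smaller network. As $a_n\to\infty$ these weights tend to zero. Therefore $g_v(\theta,a)$ tends to the map of the smaller network, completed by a last component zero, and $y'$ tends to the corresponding solution. The convergence is uniform in $\theta$ and locally uniform in $a'$, and by Cauchy's estimates it includes the $\theta$ derivatives.

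By Eq.~(\ref{det}), the map of the smaller network has an invertible derivative at $\bar\theta_v'$. Hence, for $(a',c')$ near $(\bar a',\bar c'_v)$, all large $a_n$, and all $\theta_n$, the first $n-1$ equations in (\ref{g}) have a unique solution $\theta'=\Theta_v(\theta_n)$ near $\bar\theta_v'$. It is analytic in all variables and $2\pi$-periodic in $\theta_n$. The remaining equation reads
\be\label{h}
c_n=h_v(\theta_n)\equiv g_{v,n}\big(\Theta_v(\theta_n),\theta_n,a\big).
\ee
The derivative $dh_v/d\theta_n$ is the Schur complement of the leading block of $\partial_\theta g_v$. Equation~(\ref{det}) thus becomes
\be\label{sign}
\det(1-P)=\Lambda_v(\theta_n)\,\frac{dh_v}{d\theta_n},
\ee
with $\Lambda_v$ continuous and nowhere zero.

The change of variables $(\theta,a)\mapsto(c',\theta_n,a)$ is a local diffeomorphism. By Eq.~(\ref{key}), $h_v$ is therefore nonconstant for an open dense set of the admissible $(a,c')$. As $S$ is finite, we can choose one $a$, and for each $v$ a detuning $c'$, such that all $h_v$ are nonconstant. When $\gamma=0$ the $\bar c_v'$ coincide, and $c'$ can be chosen independent of $v$.

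It remains to locate the multipliers. The bonds at site $n$ contribute to $K(t)$ a bounded term whose primitive is $O(a_n^{-1/2})$, by Eq.~(\ref{vdc}) and the bound on $\dot y$. Integration by parts and Gronwall's inequality show that such a term changes $P$ by $O(a_n^{-1/2})$. Without it the homogeneous Eq.~(\ref{lin}) is block triangular, with a free rotor as its last block. Thus, if the above neighborhoods are small enough and $a_n$ is large enough, the multipliers are, uniformly in $\theta_n$, as close as we wish to those of the good state of the smaller network together with $1$ and $e^{-\gamma\tau}$.

For $\gamma>0$ all multipliers are then inside the unit circle, except possibly a simple real one $\mu$ near $1$. The sign of $\det(1-P)$ is that of $1-\mu$. The derivative of a nonconstant periodic function takes both signs, so Eq.~(\ref{sign}) provides a $\theta_n$ with $\mu<1$. This state is good.

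For $\gamma=0$ the linearized equation is Hamiltonian, and its multipliers are symmetric under $\mu\mapsto1/\bar\mu$. The $2n-2$ simple multipliers inherited from the smaller network therefore stay on the unit circle. The other two are $\mu$ and $1/\mu$, both near $1$, with real sum. The sign of $\det(1-P)$ is that of $2-\mu-1/\mu$, so the state is good whenever this sign is positive.

In this case we also need a common $c_n$. At fixed $a$ and $c'$, the action
\[
W(\theta_n)=\big\langle\tfrac12\dot u\cdot G^{-1}\dot u-U(vt+a\cos t+u)+c'\cdot u'\big\rangle
\]
is $2\pi$-periodic along our family of states. Differentiating and using Eq.~(\ref{u}) gives $dW/d\theta_n=-h_v$. Each $h_v$ thus has zero mean, takes both signs, and by analyticity has finitely many critical values. Choose $c_n$ close to zero and not a critical value of any $h_v$. Every $h_v$ crosses this level with both signs of the slope, and by Eq.~(\ref{sign}) one of the crossings is good. The induction is complete.

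Statement (A) follows at once, since stable states persist. Note that $c=O(R^{-1/2})$. For $M_{jk}=M\delta_{jk}$ the plateaus can thus be placed arbitrarily close to $I_{j,d}-I_{0,d}=\gamma M\Omega v_j$, which is the commensurability condition of Ref.~\cite{CT} for general biases.

For (B), take the good states at $\gamma=0$, which share the drive $f_d=c$, $f_a=G^{-1}a$. Being nondegenerate, they all persist for $(f_d,f_a,\gamma)$ in a common neighborhood of this point. The substitution $\xi=e^{-\gamma t/2}\chi$ turns the homogeneous Eq.~(\ref{lin}) into
\be
\ddot\chi+G\big[K(t)-\tfrac14\gamma^2G^{-1}\big]\chi=0,
\ee
which is again Hamiltonian. Its multipliers remain simple, and hence on the unit circle, in a smaller neighborhood. All multipliers of the damped states therefore have modulus $e^{-\gamma\tau/2}$, which proves (B).

The conversion of elliptic orbits into attractors by weak damping is familiar~\cite{Feudel}; the content of (B) is that their velocities can be prescribed in every network. The restriction on $\gamma$ cannot be dropped: averaging Eq.~(\ref{rel}) shows that coexisting velocities $v$ and $\tilde v$ obey $\gamma\Omega|v-\tilde v|\le2\max|G\nabla U|$.

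So far the amplitudes have been large. To prove (C), fix $v$ and regard $(u(0),\dot u(0),c,a)\in\R^{4n}$ as independent data for Eq.~(\ref{u}). The functions
\[
\Phi=\big(u(\tau)-u(0),\,\dot u(\tau)-\dot u(0)\big),\quad \Pi=(\langle u\rangle,a),
\]
and $\det(1-P)$ are real analytic. They extend holomorphically to a neighborhood of $\R^{4n}$ that is invariant under complex conjugation. Let $Z$ be the zero set of $\Phi$ there.

By Eq.~(\ref{apriori}), $\Pi$ is proper on the real points of $Z$. Over each point of $\R^n\times\mathcal A_R$ lies exactly one real point of $Z$, and at it the Jacobian of $(\Phi,\Pi)$ equals $\det T\ne0$. These points form a connected set of regular points of $Z$. They therefore belong to a single irreducible component $Z_0$, which has dimension $2n$ and is invariant under conjugation.

We use three standard facts about the holomorphic map $\Pi:Z_0\to\CC^{2n}$~\cite{analytic}. The points that are not isolated in their fibers form an analytic subset $E$. Near any other point $\Pi$ is a finite branched covering, so that the number of nearby preimages, counted with multiplicity, is constant. Finally, the image of an analytic subset of dimension at most $k$ lies in countably many complex submanifolds of dimension at most $k$, and of dimension at most $k-1$ if no point of the subset is isolated in its fiber within the subset. Note also that the real points of a complex submanifold of dimension $k$ have zero $(k+1)$-dimensional Hausdorff measure, since it is locally a graph over $k$ of the coordinates.

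As $E\ne Z_0$, we have $\dim E\le2n-1$. The image $B\subset\R^{2n}$ of the real points of $E$ is closed by properness, and has zero $(2n-1)$-dimensional Hausdorff measure. Hence $\R^{2n}\setminus B$ is connected.

Over a point of this set the real points of $Z_0$ form a compact discrete, and thus finite, set. Count them with multiplicity. Nonreal preimages occur in conjugate pairs of equal multiplicity, and properness prevents real ones from arriving from elsewhere. The parity of the count is therefore locally constant. It is odd over $\R^n\times\mathcal A_R$, and so it is odd on all of $\R^{2n}\setminus B$. Every point outside $B$ thus has a real preimage in $Z_0$.

By Eqs.~(\ref{det}) and (\ref{key}), $\det(1-P)$ does not vanish identically on $Z_0$. Its zero set in $Z_0$ has dimension at most $2n-1$, and the image of that set meets $\R^{2n}$ in a null set. For almost every $(\theta,a)$ there is consequently a nondegenerate real state, and it persists on an open set of $c$. Fubini's theorem and the countability of $\Q^n$ now give (C).

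Reaching every vector $v$ requires $n$ independent biases. The array geometry of Ref.~\cite{CT} has only one source, and for it the result takes the following form. Consider a rectangular array of identical junctions with $J>0$, capacitance $C$, $\gamma>0$, and no magnetic field. It is $L$ junctions long and of any width, with free or periodic transverse boundaries. The current $I_d+I_a\cos\Omega t$ enters each site of column $L$ and leaves each site of column $0$.

(D) \emph{For every $v\in\Q$ there is a nonempty open set of $(I_d,I_a)$, independent of the length and width, on which the array has a stable locked state with average phase velocity $Lv\Omega$ from end to end.}

Indeed, assigning the phase $j\psi(t)$ to column $j$ solves Eq.~(\ref{eom}) whenever $\psi$ solves the single-junction equation. Take for $\psi$ a stable state of velocity $v$ with $a>R$, as constructed above for $n=1$. The longitudinal and transverse lattice Laplacians commute. On a nonconstant joint eigenvector with eigenvalues $\epsilon_\parallel$ and $\epsilon_\perp$, the linearized equation is
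\be\label{modes}
\ddot\xi+\gamma\dot\xi+\frac JC\,[\sigma+(1-\sigma)\cos\psi]\,\xi=0,
\ee
where $\sigma=\epsilon_\perp/(\epsilon_\parallel+\epsilon_\perp)\in[0,1]$.

The primitive of $\cos\psi$ is $O(R^{-1/2})$. As $R\to\infty$, the monodromy therefore tends to that of the equation with $\cos\psi$ omitted, uniformly for complex $|\sigma|\le2$. The limiting multipliers are $e^{\tau r}$ with $r^2+\gamma r+\sigma J/C=0$. On a small interval $[0,\sigma_0]$ they are positive and distinct, and the larger has a strictly negative derivative in $\sigma$. On $[\sigma_0,1]$ both lie inside the unit circle. These properties carry over to Eq.~(\ref{modes}) for large $R$. At $\sigma=0$ the larger multiplier is below $1$, since $\psi$ is stable. All multipliers are thus inside the unit circle for every $\sigma\in[0,1]$. By compactness of this interval the same holds on a neighborhood of the drive, which proves (D).

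To summarize, the subharmonic quantization and multistability proposed in Ref.~\cite{CT} are realized in every connected network with inertia. Each rational velocity vector is stable on an open set of sinusoidal drives, any finite collection of them coexists at weak damping, and at almost every amplitude all locking regions have interior. Inertia is essential, since (A) and (C) fail already for one junction without capacitance~\cite{RSJ}. The results concern zero temperature and are not quantitative. The stable states are obtained at large and widely separated amplitudes, the states in (C) need not be stable, and no lower bound is given for the plateaus or their basins. Whether one amplitude can give stable plateaus for all rational vectors of a general network is left open.

\end{document}
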